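# An elementary proof of Engliš's high-power asymptotics for harmonic Bergman kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Engliš found the asymptotics, as $\alpha\to\infty$, of the harmonic Bergman kernel with weight $\rho^\alpha$, for radial weights on the ball and vertical weights on the half-space. His proof transfers the problem to the asymptotic expansion of holomorphic Bergman kernels. We deduce both results, under weaker hypotheses, from one lemma on convex functions of a real variable. The lemma is proved by applying dominated convergence twice.

## 1. Introduction

Let $n\ge2$, let $\rho$ be a positive continuous function on a domain $\Omega\subset\mathbf R^n$, and let $\alpha>0$. Put $\|f\|^2=\int_\Omega|f|^2\rho^\alpha$. The weighted harmonic Bergman kernel on the diagonal is
$$R_\alpha(x)=\sup\{|f(x)|^2:\ f:\Omega\to\mathbf C\text{ harmonic},\ \|f\|\le1\}.$$

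**Theorem A (ball).** *Let $\Omega$ be the unit ball and $\rho(x)=\phi(|x|^2)$. Suppose that $\phi$ is positive and twice differentiable on $[0,1)$, and that $(t\phi'/\phi)'<0$ on $(0,1)$. Then for $x\ne0$ and $t=|x|^2$,*
$$\lim_{\alpha\to\infty}\alpha^{1-n}\rho(x)^\alpha R_\alpha(x)=\frac{2\Gamma(\frac n2)\,t^{\frac n2-1}}{\pi^{n/2}\Gamma(n-1)}\Big(-\frac{\phi'}{\phi}\Big)^{n-2}\Big(-\frac{t\phi'}{\phi}\Big)'.$$

**Theorem B (half-space).** *Let $\Omega=\{(x',y):x'\in\mathbf R^{n-1},\ y>0\}$. Suppose that $\rho=\rho(y)$ is positive and twice differentiable on $(0,\infty)$, with $\rho'>0$ and $(\rho'/\rho)'<0$. Then*
$$\lim_{\alpha\to\infty}\alpha^{1-n}\rho(y)^\alpha R_\alpha(x',y)=\frac{2^{3-2n}}{\pi^{\frac{n-1}2}\Gamma(\frac{n-1}2)}\Big(\frac{\rho'}{\rho}\Big)^{n-2}\Big(-\frac{\rho'}{\rho}\Big)'.$$

These contain the main results of Engliš [5, Theorems 2 and 3]. (The arXiv statement of his Theorem 3 has $\mathbf B^n$ as a misprint for the half-space.) He also assumes that the weight is $C^\infty$ and vanishes to exactly first order on the boundary. His "admissibility" condition on the half-space follows from $\rho'>0$.

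### Previous proofs

The proof in [5] rests on the holomorphic theorem
$$K_\alpha(z,z)\sim\frac{\alpha^m}{\pi^m\rho(z)^\alpha}\det\Big[\partial\bar\partial\log\frac1\rho\Big]\tag{1}$$
for domains in $\mathbf C^m$, which is derived in [4] from Fefferman's boundary expansion.

- On the ball, $R_\alpha$ is written as a combination of derivatives and primitives of a holomorphic kernel. This requires differentiating and integrating the asymptotics. Odd $n$ is a separate case, and needs a version of (1) for weights that are not smooth at the origin.
- On the half-space, the holomorphic kernel of an auxiliary Siegel domain is computed and compared with $R_\alpha$.

Bradík [3] later obtained off-diagonal expansions on the half-space, again through the Siegel domain and the holomorphic expansion. I know of no other proofs of these theorems. There are more direct approaches to holomorphic asymptotics, such as [2]. Using that approach would still require Hörmander's $\bar\partial$-estimate, a local kernel construction, and the transfer steps above.

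### What is new

The proof below needs neither (1) nor any substitute for it. It uses no complex analysis, auxiliary domain, differentiation of asymptotics, or distinction between even and odd $n$. After separation of variables, both theorems are instances of the lemma in Section 2. The only outside inputs are textbook real and Fourier analysis and the basic facts on spherical harmonics.

The argument also removes all boundary hypotheses. For example, $\phi(t)=e^{-t}$, $\phi(t)=e^{-1/(1-t)}$ and $\rho(y)=1+y$ are now covered.

The separation of variables is classical and is also the first step in [5]; we carry it out in full. Applying Laplace's method to the moments of a symmetric weight is a familiar idea in the holomorphic setting; see [6] and [7, §4]. The latter uses a Legendre transform, Laplace expansions and the Euler–Maclaurin formula. Here we rescale the space variable and the frequency together. Only pointwise limits are then needed, and convexity supplies both dominating functions.

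Sections 2–4 are the complete proof. Section 5 recovers two secondary statements of [5], the full expansion and the $\alpha$-th root asymptotics.

**Conventions.** We write $\omega_n=2\pi^{n/2}/\Gamma(\frac n2)$ for the area of the unit sphere in $\mathbf R^n$, so $\omega_1=2$. We set $e^{-\infty}=1/\infty=0\cdot\infty=0$.

## 2. The lemma

**Lemma.** *Let $u:\mathbf R\to(-\infty,+\infty]$ be convex, with $u(0)=0$ and*
$$u(\tau)=p\tau+\tfrac12q\tau^2+o(\tau^2)\quad(\tau\to0),\qquad p,q>0.$$
*Put*
$$L_\alpha(s)=\int_{\mathbf R}e^{s\tau-\alpha u(\tau)}\,d\tau\in(0,\infty].$$
*Let $m\ge0$ and $\lambda$ be measurable functions on $[0,\infty)$. Suppose that $\lambda(s)-s$ is bounded, that $m$ is locally bounded, and that $m(s)/s^d\to c<\infty$ as $s\to\infty$, where $d\ge0$. Then*
$$\lim_{\alpha\to\infty}\ \alpha^{-d-1}\int_0^\infty\frac{m(s)\,ds}{L_\alpha(\lambda(s))}=c\,p^d q.$$

*Proof.* Put $h=\alpha^{-1/2}$ and
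$$v_h(z)=\frac{u(hz)-phz}{h^2},\qquad G_h(\eta)=\int_{\mathbf R}e^{\eta z-v_h(z)}\,dz.$$
Each $v_h$ is convex, nonnegative and zero at $0$. As $h\to0$, $v_h(z)\to qz^2/2$ pointwise.

Substitute $\tau=hz$ and $s=p/h^2+\eta/h$. Then $L_\alpha(s)=hG_h(\eta)$, and the expression in the lemma becomes
$$\int_{-p/h}^\infty\frac{h^{2d}m(s)}{G_h(\eta_h)}\,d\eta,\qquad \eta_h=\eta+h(\lambda(s)-s).\tag{2}$$
Here $\eta_h-\eta\to0$ uniformly, so we may assume that $|\eta_h-\eta|\le1$ and $h\le1$.

*Limit of the integrand.* Fix $\eta$. The numerator tends to $cp^d$. Put $A=|\eta|+2$ and fix $T>2A/q$. For small $h$ we have $v_h(\pm T)\ge AT$, so by convexity $v_h(z)\ge A|z|$ for $|z|\ge T$. Since $v_h\ge0$, it follows that
$$e^{\eta_hz-v_h(z)}\le e^{AT-|z|}\qquad\text{for all }z.$$
By dominated convergence,
$$G_h(\eta_h)\to G_0(\eta):=\int_{\mathbf R}e^{\eta z-qz^2/2}\,dz=\sqrt{2\pi/q}\;e^{\eta^2/(2q)}.$$

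*Domination of the integrand.* Since $v_h(\pm2)\to2q$, convexity gives $v_h\le3q$ on $[-2,2]$ for small $h$. Integrating only over $[1,2]$ or $[-2,-1]$, according to the sign of $\eta$, we get
$$G_h(\eta)\ge e^{|\eta|-3q}\qquad\text{for all }\eta\in\mathbf R.\tag{3}$$
Also $m(s)\le C(1+s)^d$. So for all small $h$, the integrand of (2) is at most $C(1+p+|\eta|)^de^{3q+1-|\eta|}$.

By dominated convergence again, (2) tends to
$$cp^d\sqrt{\frac q{2\pi}}\int_{\mathbf R}e^{-\eta^2/(2q)}\,d\eta=cp^dq.\qquad\square$$

## 3. Proof of Theorem A

We use the following standard facts [1, Chapter 5].

- Every harmonic function on the ball is a locally uniformly convergent sum of homogeneous harmonic polynomials. Those of different degrees are orthogonal on the unit sphere.
- Those of degree $k$ form a space of dimension $N_k$, where $N_0=1$ and $N_k=\binom{k+n-2}{n-2}+\binom{k+n-3}{n-2}$ for $k\ge1$. In particular $N_k/k^{n-2}\to2/(n-2)!$.
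- A basis $(Y_{kj})_j$ of this space that is orthonormal for surface measure satisfies $\sum_j|Y_{kj}(x)|^2=N_k|x|^{2k}/\omega_n$.

The function $P(t)=-t\phi'(t)/\phi(t)$ has $P(0)=0$ and $P'>0$ on $(0,1)$. So $P>0$ there, and $\phi$ is decreasing, hence bounded. In polar coordinates,
$$\Big\|\sum c_{kj}Y_{kj}\Big\|^2=\sum|c_{kj}|^2M_k,\qquad M_k=\int_0^1r^{2k+n-1}\phi(r^2)^\alpha\,dr.$$
Thus the functions $Y_{kj}/\sqrt{M_k}$ form an orthonormal basis of the harmonic functions of finite norm. With $t=|x|^2$, this gives
$$R_\alpha(x)=\frac1{\omega_n}\sum_{k\ge0}\frac{N_kt^k}{M_k}.$$

Fix $t\in(0,1)$ and define
$$u(\tau)=\log\frac{\phi(t)}{\phi(te^\tau)}\quad\text{if }te^\tau<1,\qquad u(\tau)=+\infty\quad\text{otherwise}.$$
The derivative $u'(\tau)=P(te^\tau)$ is increasing, so $u$ satisfies the hypotheses of the lemma with $p=P(t)$ and $q=tP'(t)$. The substitution $r^2=te^\tau$ gives $M_k=\frac12t^{k+n/2}\phi(t)^\alpha L_\alpha(k+\frac n2)$. Hence
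$$\rho(x)^\alpha R_\alpha(x)=\frac{2}{\omega_nt^{n/2}}\sum_{k\ge0}\frac{N_k}{L_\alpha(k+\frac n2)}.\tag{4}$$
This sum is the integral in the lemma for $m(s)=N_{\lfloor s\rfloor}$ and $\lambda(s)=\lfloor s\rfloor+\frac n2$, with $d=n-2$ and $c=2/(n-2)!$. Therefore
$$\alpha^{1-n}\rho(x)^\alpha R_\alpha(x)\to\frac{4\,t^{1-n/2}}{\omega_n(n-2)!}\,P(t)^{n-2}P'(t),$$
which is the stated limit. $\square$

## 4. Proof of Theorem B

For $s\ge0$ put $M(s)=\int_0^\infty e^{-sy}\rho(y)^\alpha\,dy\in(0,\infty]$. We first check that the harmonic functions of finite norm are exactly the functions
$$f_a(x',y)=(2\pi)^{\frac{1-n}2}\int_{\mathbf R^{n-1}}a(\xi)e^{ix'\cdot\xi-y|\xi|}\,d\xi
\quad\text{with}\quad\int|a(\xi)|^2M(2|\xi|)\,d\xi<\infty,\tag{5}$$
and that the last integral equals $\|f_a\|^2$.

For each $\varepsilon>0$ we have $M(s)\ge c_\varepsilon e^{-\varepsilon s}$ with $c_\varepsilon>0$. So if $a$ is as in (5), then $ae^{-\varepsilon|\xi|}\in L^2$ for every $\varepsilon>0$. We may therefore differentiate under the integral sign, which shows that $f_a$ is harmonic. Plancherel's theorem gives its norm.

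Conversely, let $f$ be harmonic with finite norm, and let $\hat f(\xi,y)$ be its unitary Fourier transform in $x'$. By Plancherel and Fubini, $\hat f(\xi,\cdot)\in L^2(\rho^\alpha dy)$ for almost every $\xi$. For $\chi\in C_c^\infty(0,\infty)$, harmonicity gives $\Delta_{x'}\int f\chi\,dy=-\int f\chi''\,dy$, and both integrals lie in $L^2(\mathbf R^{n-1})$. Hence
$$\int\hat f(\xi,y)\big(\chi''(y)-|\xi|^2\chi(y)\big)\,dy=0\qquad\text{for almost every }\xi.$$
Let $\chi$ run through a countable dense set of test functions. For almost every $\xi$, the function $\hat f(\xi,\cdot)$ is then a weak solution of $g''=|\xi|^2g$, so it equals $a(\xi)e^{-y|\xi|}+b(\xi)e^{y|\xi|}$. Since it lies in $L^2(\rho^\alpha dy)$ and $\rho$ is increasing, $b(\xi)=0$. By Plancherel, $a$ satisfies the condition in (5), and $f=f_a$.

Apply the Cauchy–Schwarz inequality to (5), noting that equality holds for $a=e^{-ix'\cdot\xi-y|\xi|}/M(2|\xi|)$. This gives
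$$R_\alpha(x',y)=(2\pi)^{1-n}\int_{\mathbf R^{n-1}}\frac{e^{-2y|\xi|}}{M(2|\xi|)}\,d\xi=\frac{\omega_{n-1}}{(4\pi)^{n-1}}\int_0^\infty\frac{s^{n-2}e^{-sy}}{M(s)}\,ds.$$

Fix $y>0$ and define
$$u(\tau)=\log\frac{\rho(y)}{\rho(y-\tau)}\quad\text{if }\tau<y,\qquad u(\tau)=+\infty\quad\text{otherwise}.$$
The derivative $u'(\tau)=(\rho'/\rho)(y-\tau)$ is increasing, so $u$ satisfies the hypotheses of the lemma with $p=(\rho'/\rho)(y)$ and $q=-(\rho'/\rho)'(y)$. Since $M(s)=e^{-sy}\rho(y)^\alpha L_\alpha(s)$,
$$\rho(y)^\alpha R_\alpha(x',y)=\frac{\omega_{n-1}}{(4\pi)^{n-1}}\int_0^\infty\frac{s^{n-2}\,ds}{L_\alpha(s)}.\tag{6}$$
The lemma, with $m(s)=s^{n-2}$ and $\lambda(s)=s$, yields
$$\alpha^{1-n}\rho(y)^\alpha R_\alpha(x',y)\to\frac{\omega_{n-1}}{(4\pi)^{n-1}}\,p^{n-2}q,$$
which is the stated limit. $\square$

**Remark.** The proof explains the power $\alpha^{n-1}$, which is called surprising in [5, §5.5]. The relevant frequencies fill a window of width about $\alpha^{1/2}$ around $\alpha p$. In that window the multiplicity has order $\alpha^{n-2}$, and $1/L_\alpha$ has order $\alpha^{1/2}$.

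## 5. Complements

Nothing in this section is needed for Theorems A and B.

### 5.1. The full expansion

It is remarked in [5, §5.1] that the holomorphic method gives a complete asymptotic expansion. Our rescaling gives this too.

**Proposition.** *In Theorem A or B, suppose also that $\rho$ is $C^\infty$ near the point considered. Then $\alpha^{1-n}\rho^\alpha R_\alpha$ has an asymptotic expansion $\sum_{j\ge0}b_j\alpha^{-j}$ at that point.*

*Proof.* Keep the notation of Section 2, with $d=n-2$, and put $\ell=(\log h)^2$. Write $O(h^\infty)$ for a quantity that is $O(h^J)$ for every $J$.

On the half-space, let $w(s)=s^d$ and let $\mu_h$ be Lebesgue measure. On the ball, let $w$ be the polynomial of degree $d$ with $w(k+\frac n2)=N_k$ for $k\ge1$, and let $\mu_h$ be $h$ times counting measure on $h(\mathbf Z+\frac n2)-p/h$.

Rescale (4) or (6) as in the lemma. By (3), the range $|\eta|>\ell$ contributes $O(h^\infty)$. So $\alpha^{1-n}\rho^\alpha R_\alpha$ is a constant multiple of
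$$\int_{|\eta|\le\ell}\frac{W(h,\eta)}{G_h(\eta)}\,d\mu_h(\eta)+O(h^\infty),\qquad W(h,\eta)=h^{2d}\,w\Big(\frac p{h^2}+\frac\eta h\Big).$$
The function $W$ is a polynomial, invariant under $(h,\eta)\mapsto(-h,-\eta)$.

Fix $J\ge1$. All estimates below are uniform for $|\eta|\le\ell$. For small $h$ and $|z|\le\ell^2$, write $v_h(z)=qz^2/2+hz^3g(hz)$, where $g$ is smooth near $0$. Then $v_h(\pm\ell^2)\ge2\ell^3$, so by convexity $v_h(z)\ge2\ell|z|$ for $|z|\ge\ell^2$. That range therefore contributes $O(h^\infty)$ to $G_h(\eta)$.

For $|z|\le\ell^2$, Taylor's formula in $h$ gives
$$e^{-hz^3g(hz)}=1+\sum_{j=1}^Jh^jA_j(z)+O(h^J),$$
where one power of $h$ has absorbed the powers of $\ell$ in the remainder. Each $A_j$ is a polynomial with the parity of $j$, because the left side is invariant under $(h,z)\mapsto(-h,-z)$. Integrate against $e^{\eta z-qz^2/2}$ and restore the Gaussian tails, which are $O(h^\infty)$. We obtain
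$$G_h(\eta)=G_0(\eta)\Big(1+\sum_{j=1}^Jh^jB_j(\eta)+O(h^J)\Big).$$
Here $B_j(\eta)$ is the average of $A_j$ for the normal law with mean $\eta/q$ and variance $1/q$. It is again a polynomial with the parity of $j$.

The sum over $j$ tends to $0$ uniformly, so we may invert by a geometric series:
$$\frac{W(h,\eta)}{G_h(\eta)}=e^{-\eta^2/(2q)}\Big(\sum_{j=0}^Jh^jC_j(\eta)+O(h^J)\Big),$$
with polynomials $C_j$ of the parity of $j$. For each Schwartz function $F$, rapid decay and, on the ball, Poisson summation give
$$\int_{|\eta|\le\ell}F\,d\mu_h=\int_{\mathbf R}F\,d\eta-\int_{|\eta|>\ell}F\,d\mu_h+O(h^\infty).$$
For $F=C_je^{-\eta^2/(2q)}$ the tail integral is $O(h^\infty)$, and $\int_{\mathbf R}F\,d\eta=0$ when $j$ is odd. Only powers of $h^2=1/\alpha$ remain, and $J$ was arbitrary. $\square$

### 5.2. The root asymptotics

Theorem 1 of [5] states that $R_\alpha(x)^{1/\alpha}\to1/\rho(x)$ when $\Omega$ and $\rho$ are bounded and $\log(1/\rho)$ is convex, that is, the supremum of its affine minorants. Engliš's proof of this is already elementary. We include a condensed form of it for completeness.

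A supporting affine function at $x$ gives $a\in\mathbf R^n$ with $\rho(z)\le\rho(x)e^{-2a\cdot(z-x)}$ for all $z\in\Omega$. Choose $b\perp a$ with $|b|=|a|$. Then $f(z)=e^{\alpha(a+ib)\cdot(z-x)}$ is harmonic, $f(x)=1$, and $\|f\|^2\le|\Omega|\rho(x)^\alpha$. Combining this with the mean value inequality on a ball $B\Subset\Omega$ centred at $x$, we get
$$\frac1{|\Omega|\,\rho(x)^\alpha}\le R_\alpha(x)\le\frac1{|B|\,(\inf_B\rho)^\alpha}.$$
Take $\alpha$-th roots, let $\alpha\to\infty$, and then shrink $B$ to $x$. $\square$
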